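\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand\ord{\operatorname{ord}}
\newcommand\ini{\operatorname{in}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}

\title{Concurrence of type $R_I$ moments and its closed forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kim--Stanton theorem on the concurrence of type $R_I$ moments and
orthogonal polynomial moments is extended to all type $R_I$ recurrences. The
concurrences with a closed form in $q^n$ and an association parameter are
classified, up to rational and elementary factors. The list includes linear,
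quadratic, cubic, and quartic families. In the original setting only Heine's
continued fraction, its confluent cases, and a trivial family remain.
\end{abstract}

\maketitle

\section{Introduction}

Ismail and Masson \cite{IM} introduced the polynomials of type $R_I$,
\begin{equation}\label{eq:RI}
r_{n+1}(X)=(X-b_n)r_n(X)-(a_nX+\lambda_n)r_{n-1}(X).
\end{equation}
Kim and Stanton \cite{KS} studied when their moments agree with those of
ordinary orthogonal polynomials,
\begin{equation}\label{eq:con}
\mu_n(\{b_k\},\{a_k\},\{\lambda_k\})=\mu_{2n}(\{0\},\{\Lambda_k\}).
\end{equation}
Assuming $\lambda_k=0$, they wrote $\Lambda_1\cdots\Lambda_n$ as a quotient of
two sums over non-intersecting Schr\"oder paths \cite[Theorem~7.2]{KS}. For the
$q$-Lommel polynomials, and for an extension with one more parameter, this
quotient collapses to a product \cite[Corollary~5.6, Theorem~5.12]{KS}. The
path formula does not say when such a collapse occurs.

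In this paper we remove the hypothesis $\lambda_k=0$ and determine which
products can occur. Suppose that $a_k,b_k,\lambda_k$ are rational functions of
$uq^k$, where $u$ is a free parameter, as $c$ is for the $q$-Lommel
polynomials. We call the concurrence closed if the recurrence coefficients of
the orthogonal polynomials are rational in $u$ and $q^n$. Then
$\Lambda_1\cdots\Lambda_{2n}$ is a quotient of $q$-shifted factorials, times a
rational function and an elementary factor. Our main result,
Theorem~\ref{thm:main}, is the exact list of these quotients. No degree bound
and no form of the answer is assumed. The rational factor can have arbitrarily
large degree, and we do not classify it.

The general path formula needs only a small change in the argument of
\cite{KS}; see also Kamioka \cite{Ka} for determinants of Schr\"oder paths.
The classification starts instead from Rutishauser's rhombus rules \cite{Ru}
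with shifts, also known as the nonautonomous discrete Toda lattice. Kobayashi,
Maeda, and Tsujimoto \cite{KMT} used rules of this kind to pass from Laurent
biorthogonal polynomials to orthogonal polynomials. The closest earlier work is
by Spiridonov and Zhedanov \cite{SZ1,SZ2}. From a separation of variables
ansatz for the discrete Toda and Volterra lattices they obtained the associated
Askey--Wilson and Askey--Ismail polynomials. Our families \eqref{eq:F1} and
\eqref{eq:F3} are of these two types, and we claim no priority for individual
solutions. The new result is that the list is complete.

Section~\ref{sec:con} contains the general concurrence theorem. The
classification is stated in Section~\ref{sec:closed}, and each family is
constructed in Section~\ref{sec:explicit}. In Section~\ref{sec:div} we study
the zeros, poles, and growth of an arbitrary solution. These results are
combined in Section~\ref{sec:proof}. Section~\ref{sec:open} lists three
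problems.

Throughout, $q\in\CC^\times$ is not a root of unity, and $q$-shifted factorials
are written as in \cite{GR}.

\section{Concurrence of moments}\label{sec:con}

In this section we solve \eqref{eq:con} for arbitrary $\lambda_k$, first with
paths and then with a recurrence.

\begin{defn}
A \emph{Motzkin--Schr\"oder path} stays weakly above the horizontal axis and
has steps $(1,1)$, $(1,0)$, $(0,-1)$, $(1,-1)$. When they start at height $k$,
these steps have weights $1$, $b_k$, $a_k$, $\lambda_k$, respectively.
\end{defn}

The moment $\mu_n=\mu_n(\{b_k\},\{a_k\},\{\lambda_k\})$ is the total weight of
the paths from $(0,0)$ to $(n,0)$, see \cite[Section~3]{KS2}. If $a_k=0$ it is
the orthogonal polynomial moment $\mu_n(\{b_k\},\{\lambda_k\})$.

Let $f_n$ be the sum of the weights of all families of $n+1$ vertex-disjoint
paths from the points $(-k,0)$ to the points $(k,0)$, $0\le k\le n$, with a
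factor $-1$ for each crossing of a step $(1,1)$ with a step $(1,-1)$. Define
$f_n'$ in the same way with endpoints $(k+1,0)$, and put $f'_{-1}=1$.

\begin{thm}\label{thm:paths}
There are nonzero $\Lambda_1,\Lambda_2,\dots$ satisfying \eqref{eq:con} if and
only if all $f_n$ and $f'_n$ are nonzero. In that case
\[
\Lambda_1\cdots\Lambda_{2n}=\frac{f_n}{f_{n-1}},\qquad
\Lambda_1\cdots\Lambda_{2n+1}=\frac{f'_n}{f'_{n-1}}.
\]
If $b_k=g_k+h_k$ and $\lambda_k=g_{k-1}h_k$, with $h_0=0$, then $f_n$ and
$f'_n$ are polynomials in $a_k,g_k,h_k$ with nonnegative integer coefficients.
\end{thm}

\begin{proof}
Two paths cross an odd number of times exactly when their endpoints interlace.
So the Lindstr\"om--Gessel--Viennot lemma gives $f_n=\det(\mu_{i+j})_0^n$ and
$f'_n=\det(\mu_{i+j+1})_0^n$. The first two claims are now Stieltjes' classical
criterion and formulas for a continued fraction.

For the last claim, use the graph with the following weighted edges, $i\in\ZZ$:
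\begin{gather*}
(i,k)\xrightarrow{1}(i+\tfrac12,k),\quad
(i,k)\xrightarrow{h_k}(i+\tfrac12,k-1),\quad
(i,k)\xrightarrow{a_k}(i,k-1),\\
(i+\tfrac12,k)\xrightarrow{g_k}(i+1,k),\quad
(i+\tfrac12,k)\xrightarrow{1}(i+1,k+1).
\end{gather*}
It has the same path sums $\mu_n$ and is planar, so only nested families
contribute to the determinants.
\end{proof}

Generic $b_k,\lambda_k$ can be written in terms of $g_k,h_k$ as above. The case
$h_k=0$ gives the path formulas of \cite[Theorem~7.2]{KS}.

From now on $a_k\ne0$ and $\lambda_k=-a_kc_k$. Let $\mathcal L_k$ be the moment
functional of \eqref{eq:RI} with all coefficient indices raised by $k$. The
series $M_k=\sum_n\mathcal L_k(X^n)X^{-n-1}$ are determined by
\begin{equation}\label{eq:M}
1/M_k=X-b_k-a_{k+1}(X-c_{k+1})M_{k+1}.
\end{equation}
We consider the concurrences
\begin{equation}\label{eq:conk}
\mathcal L_k((X-c_k)^n)=\mu_{2n}(\{0\},\{\Lambda^{(k)}_j\}),\qquad n,k\ge0.
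\end{equation}
Since $\lambda_0$ does not affect the moments, $c_0$ is arbitrary. Taking
$k=c_0=0$ gives \eqref{eq:con}.

\begin{prop}\label{prop:rhombus}
Let all $\Lambda_j^{(k)}$ be nonzero, and put $\Lambda_0^{(k)}=a_k$. Then
\eqref{eq:conk} holds if and only if $\Lambda_1^{(k)}=b_k-c_k+a_{k+1}$ and
\begin{align*}
\Lambda^{(k)}_{2m+1}\Lambda^{(k)}_{2m+2}
 &=\Lambda^{(k+1)}_{2m}\Lambda^{(k+1)}_{2m+1},&&m\ge0,\\
c_k+\Lambda^{(k)}_{2m}+\Lambda^{(k)}_{2m+1}
 &=c_{k+1}+\Lambda^{(k+1)}_{2m-1}+\Lambda^{(k+1)}_{2m},&&m\ge1.
\end{align*}
\end{prop}

\begin{proof}
Put $S_k=\sum_n\mu_{2n}(\{0\},\{\Lambda_j^{(k)}\})(X-c_k)^{-n-1}$. Omitting the
superscript, the two contractions of a Stieltjes fraction are
\[
1/S_k=X-c_k-\Lambda_1-\Lambda_1\Lambda_2J_k,\qquad
(X-c_k)S_k=1+\Lambda_1J'_k.
\]
Here $J_k$ is the Jacobi fraction with coefficients
$c_k+\Lambda_{2m}+\Lambda_{2m+1}$ and $\Lambda_{2m+1}\Lambda_{2m+2}$, and
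$J'_k$ has coefficients $c_k+\Lambda_{2m-1}+\Lambda_{2m}$ and
$\Lambda_{2m}\Lambda_{2m+1}$, for $m\ge1$. So the $S_k$ satisfy \eqref{eq:M}
exactly when $c_k+\Lambda_1^{(k)}=b_k+a_{k+1}$,
$\Lambda_1^{(k)}\Lambda_2^{(k)}=a_{k+1}\Lambda_1^{(k+1)}$, and $J_k=J'_{k+1}$.
\end{proof}

\section{Closed concurrences}\label{sec:closed}

In this section we attach a $q$-hypergeometric term to a closed concurrence
and state the classification.

\begin{defn}
Let $a,b,\lambda\in\CC(u)$ with $a\ne0$, and put $c=-\lambda/a$. Let
$a_k=a(uq^k)$, and similarly for $b_k,\lambda_k,c_k$. These form a
\emph{closed concurrence} if
\[
\mu_n(\{b_k\},\{a_k\},\{\lambda_k\})=\mu_n(\{B_k\},\{\Theta_k\}),\qquad n\ge0,
\]
where all $\Theta_k\in\CC(u)$ are nonzero, and for large $k$ both $B_k$ and
$\Theta_k$ are given by fixed rational functions of $u$ and $q^k$.
\end{defn}

This covers \eqref{eq:con} when $\Lambda_{2k}$ and $\Lambda_{2k+1}$ are nonzero
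and rational in $u$ and $q^k$. We exclude $a=0$ because the $r_n$ are then
already orthogonal polynomials.

\begin{defn}
A \emph{term} is a pair of nonzero functions $U,V\in\CC(x,y)$ with
\begin{equation}\label{eq:comp}
U(x,y)V(qx,y)=V(x,y)U(x,qy).
\end{equation}
We denote it by a formal expression $\phi(m,n)$ whose ratios are
$\phi(m+1,n)/\phi(m,n)=U(q^m,q^n)$ and $\phi(m,n+1)/\phi(m,n)=V(q^m,q^n)$. Two
terms are \emph{equivalent} if their quotient is
\[
R(q^m,q^n)\,\theta_1^m\theta_2^n\,
q^{\alpha\binom m2+\beta mn+\gamma\binom n2},
\]
with $R$ rational, $\theta_1,\theta_2\in\CC^\times$, and
$\alpha,\beta,\gamma\in\ZZ$. A term is a \emph{solution} if
\begin{equation}\label{eq:T}
\Delta_1U-\Delta_2V=e(y/x)
\end{equation}
for some rational function $e$, where $\Delta_1U=U(x,y)-U(x/q,y)$ and
$\Delta_2V=V(x,y)-V(x,y/q)$.
\end{defn}

For a solution, let $\bar U(u)$ and $\bar V(u)$ be the constant terms in the
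Laurent expansions of $U(x,ux)$ and $V(x,ux)$ at $x=0$. Then
\begin{equation}\label{eq:ec}
e(u)=c(qu)-c(u),\qquad c(u)=\text{constant}-\bar U(u)-\bar V(u/q).
\end{equation}

\begin{prop}\label{prop:term}
For a closed concurrence the $\Lambda_j^{(k)}$ in \eqref{eq:conk} exist, and
there is a solution with $e(u)=c(qu)-c(u)$ such that, for large $m$,
\begin{equation}\label{eq:LUV}
\Lambda^{(k)}_{2m+1}=U(q^m,uq^{m+k}),\qquad
\Lambda^{(k)}_{2m}=V(q^m,uq^{m+k-1}).
\end{equation}
Conversely, every solution is equivalent to one which arises in this way, with
any $c$ allowed by \eqref{eq:ec}.
\end{prop}

\begin{proof}
The substitution $u\mapsto uq^k$ defines $M_k$ for all $k\in\ZZ$. By
\eqref{eq:M} with $k=-1$, the series $(X-c_0)M_0-1$ is a nonzero multiple of
the tail of the Jacobi fraction of $M_{-1}$. So the Hankel determinants of both
$\mathcal L_0((X-c_0)^n)$ and $\mathcal L_0((X-c_0)^{n+1})$ are nonzero, and
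the $\Lambda_j=\Lambda_j^{(0)}$ exist. Proposition~\ref{prop:rhombus} gives
\begin{align*}
B_m(u)-B_m(u/q)&=\Lambda_{2m+1}-\Lambda_{2m-1},\\
\Theta_{m+1}(u/q)-\Theta_m(u)&=\Lambda_{2m}(\Lambda_{2m+1}-\Lambda_{2m-1}).
\end{align*}
Thus for large $m$ either $\Lambda_{2m+1}$ is independent of $m$, or
$\Lambda_{2m}$ is rational in $u$ and $q^m$. Since
$\Theta_m=\Lambda_{2m-1}\Lambda_{2m}$, we obtain \eqref{eq:LUV} in both cases.
The two rules in Proposition~\ref{prop:rhombus} become \eqref{eq:comp} and
\eqref{eq:T}.

Conversely, replace $(x,y)$ by $(q^lx,q^ly)$ with $l$ large. This gives an
equivalent solution with no zero or pole along any line $x=q^m$, $m\ge0$. Now
Proposition~\ref{prop:rhombus} applies to \eqref{eq:LUV}, with
\begin{equation}\label{eq:ab}
a(u)=V(1,u/q),\qquad b(u)=c(u)+U(1,u)-V(1,u).\qedhere
\end{equation}
\end{proof}

We call $(U,V)$ the term of the concurrence. By \eqref{eq:LUV}, the products
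$\Lambda_1\cdots\Lambda_{2m}$ are its diagonal, taken along $y=ux$. Our main
result is the following.

\begin{thm}\label{thm:main}
A term is equivalent to the term of a closed concurrence if and only if it is
equivalent to a term depending only on $m+n$, or only on $m-n$, or to one of
\begin{gather}
\frac{\prod_{i=1}^{\ell}(A_i;p)_m(C/A_i;p)_n}{(C;p)_{m+n}^2},
 \qquad 1\le\ell\le4,\label{eq:F1}\\[4pt]
\frac{(A;p)_{(r-1)m+n}\,(C/A;p)_{m+(r-1)n}}{(C;p^r)_{m+n}^2}
 \prod_{i=1}^{\ell}(A_i;p^r)_m(C/A_i;p^r)_n,\label{eq:F2}\\[4pt]
\frac{(s_1C;p)_{2m}\,(s_2C;p)_{2n}}
 {(s_1;p)_{m-n}\,(s_2;p)_{n-m}\,(C;p)_{m+n}^2},\label{eq:F3}\\[4pt]
\begin{gathered}
(s_1,s_2;p)_m(s_3,s_4;p)_n,\qquad (A;p)_{m+n}(s_1;p^2)_m(s_2;p^2)_n,\\
(A;p)_{m+2n}(s_1;p^3)_m,\qquad (A;p)_{2m+n}(s_1;p^3)_n.
\end{gathered}\label{eq:F4}
\end{gather}
Here $p$ is a positive integer power of $q$, the parameters $A,A_i,C$ are
nonzero, and the $s_i$ may be zero. In \eqref{eq:F2}, $r\in\{2,3,4\}$ and
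$0\le\ell\le4-r$.
\end{thm}

\begin{thm}\label{thm:zero}
For closed concurrences with $\lambda=0$ the corresponding list consists of the
terms depending only on $m+n$, the terms \eqref{eq:F1} with $\ell\le2$, and the
terms $(s_1;p)_m(s_2;p)_n$.
\end{thm}

The first class in Theorem~\ref{thm:zero} is realized by the trivial
concurrence $b_k=0$, $\Lambda_k=a_k$. The others belong to Heine's fraction and
its confluent cases.

\begin{remark}\label{rem:R}
Rational factors of unbounded degree do occur. Let $f=1+x^iy^j$ with $ij\ne0$,
and put $\kappa_i=q^i-2+q^{-i}$. Then
\[
\kappa_jf(qx,y)f(x/q,y)-\kappa_if(x,qy)f(x,y/q)=(\kappa_j-\kappa_i)f(x,y)^2.
\]
It follows that $\kappa_j^m\kappa_i^nf(q^{m+1},q^{n+1})/f(q^m,q^n)$ is a
solution with $e=0$.
\end{remark}

\section{Explicit solutions and the Askey scheme}\label{sec:explicit}

In this section we show that every class in Theorems~\ref{thm:main} and
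\ref{thm:zero} contains a solution. Solutions are preserved by rescaling $x$
and $y$, and by the substitution $(x,y,q)\mapsto(x^d,y^d,q^d)$. So we may take
$p=q$ and $C=1$. From now on $z=xy$.

\begin{prop}\label{prop:r}
Let $1\le r\le4$, and let $W\ne0$ be a polynomial of degree at most $4-r$. Then
\[
U=\frac yx\cdot
\frac{(Ax^{r-1}y;q)_{r-1}\,(1-qxy^{r-1}/A)\,W(x^r)}{(1-z^r)(1-q^rz^r)},
\qquad V(x,y)=U\Bigl(\frac1{qy},\frac1x\Bigr)
\]
is a solution. These solutions realize \eqref{eq:F1} and \eqref{eq:F2}.
\end{prop}

\begin{proof}
Put $t=x^{r-1}y$ and $t'=xy^{r-1}$. Up to a constant times a power of $y$,
\[
V=x\,\frac{(1-At)(qt'/A;q)_{r-1}\,W((qy)^{-r})}{(1-z^r)(1-q^rz^r)}.
\]
This proves \eqref{eq:comp} and identifies the term.

Fix $u=y/x$. Then $\Delta_1U-\Delta_2V$ is a rational function of $x^r$ which is
finite at $0$ and $\infty$. It has at most simple poles, located where
$z^r=1$, $q^{-r}$, or $q^r$. It is invariant under $(x,y)\mapsto(1/y,1/x)$,
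that is, under $x^r\mapsto1/(u^rx^r)$. Hence it has no simple pole at the fixed
points $z^r=1$.

Where $z^r=q^{-r}$ we have $(qy)^{-r}=x^r$ and $tt'=q^{-r}$. The definition of
$V$ then gives
\[
\frac VU=q^{r+1}z^{2r}\,
\frac{(Aqt;q)_{r-1}\,(1-1/(At))}{(At;q)_{r-1}\,(1-q^{1-r}/(At))}=1.
\]
So these poles cancel, and by the symmetry so do those at $z^r=q^r$. Therefore
$\Delta_1U-\Delta_2V$ depends only on $u$.
\end{proof}

\begin{prop}
A solution realizing \eqref{eq:F3} is
\[
U=\frac{(s_1x^2;q)_2}{(z;q)_2}\cdot\frac{1-s_2y/(qx)}{1-s_1x/y},\qquad
V=\frac{(s_2y^2;q)_2}{(z;q)_2}\cdot\frac{1-s_1x/(qy)}{1-s_2y/x}.
\]
\end{prop}

\begin{proof}
These are the ratios of a term equivalent to \eqref{eq:F3}. Put
$\sigma=s_1x/y$ and $\tau=s_2y/x$. Up to adding a function of $y/x$, the
partial fraction expansion of $(1-q)\Delta_1U$ in $z$ is
\begin{multline*}
-\frac{q(1-\sigma/q)(1-\tau/q)}{1-qz}-\frac{(1-\sigma)(1-\tau)}{1-z/q}\\
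+\frac{1+q-(q+q^{-1})(\sigma+\tau)+(1+q^{-1})\sigma\tau}{1-z}.
\end{multline*}
This is symmetric in $\sigma$ and $\tau$, so $(1-q)\Delta_2V$ has the same
expansion.
\end{proof}

The terms \eqref{eq:F4} are realized by the following pairs and the mirror image
of the third, with arbitrary constants $v_i$:
\begin{align*}
U&=z+v_1y+v_2y/x,&V&=z+v_3x+v_4x/y;\\
U&=(z^2+v_1z)(1+v_2x^{-2}),&V&=(z^2+v_1z)(1+v_3y^{-2});\\
U&=z^{-3}(1-Axy^2)(1-s_1x^3),&V&=z^{-3}(Axy^2;q)_2.
\end{align*}
In each case expanding shows that $\Delta_1U-\Delta_2V$ is a combination of
$x/y$ and $y/x$. It vanishes for the first pair if $v_2=v_4=0$. Finally, for
any nonzero rational function $h$, the pair $U=V=h(z)$ is a solution with
$e=0$, and $U=h(x/y)$, $V=1/h(x/(qy))$ is a solution.

Since \eqref{eq:T} is linear, for $r=1$ we may replace $(1-qx/A)W(x)$ by any
nonzero polynomial of degree at most four. Then \eqref{eq:ec}--\eqref{eq:ab}
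give the next result.

\begin{cor}\label{cor:AW}
Let $F(X)=\sum_{i=-2}^2F_iX^i$ and $c_k=-F_{-2}uq^k-F_2q^{-k-1}/u$. Put
\begin{align*}
a_k&=\frac{uq^{k-1}F(q^{-k}/u)}{(uq^{k-1};q)_2},&
b_k&=c_k+\frac{uq^k\bigl(F(1)-F(q^{-k-1}/u)\bigr)}{(uq^k;q)_2},\\
\Lambda_{2k}&=\frac{uq^{2k-1}F(q^{-k}/u)}{(uq^{2k-1};q)_2},&
\Lambda_{2k+1}&=\frac{uq^{2k}F(q^k)}{(uq^{2k};q)_2},
\end{align*}
and $\lambda_k=-a_kc_k$. Then
$\mathcal L_0((X-c_0)^n)=\mu_{2n}(\{0\},\{\Lambda_k\})$.
\end{cor}

Here $\lambda=0$ when $F_{\pm2}=0$. With Proposition~\ref{prop:term}, this
finishes the existence part of both theorems.

The identity in Corollary~\ref{cor:AW} is polynomial in the $F_i$, so they may
be specialized freely. With $u=c$ we recover the following objects, written in
the parameters of \cite{KS}.
\[
\begin{array}{l|l}
F(X)&\\ \hline
1&\text{classical $q$-Lommel}\\
1/(cX)&\text{even-odd and type $R_I$ $q$-Lommel}\\
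a/(cX)-1&\text{\cite[Theorem~5.12]{KS}}\\
(1-bX)(a/(cX)-1)&\text{Heine's fraction}\\
-(1-a/(cX))(1-b/(cX))&\text{the $q$-N\"orlund fraction}
\end{array}
\]
Thus the full $q$-N\"orlund fraction, which has $\lambda_k\neq0$, also has a
closed form concurrence. For $u=abcd\alpha^2/q$ and
\[
F(X)=(1-ab\alpha X)(1-ac\alpha X)(1-ad\alpha X)(1-abcd\alpha X/q)/(auX^2),
\]
the numbers $\Lambda_{2k+1}$ and $\Lambda_{2k}$ are the associated Askey--Wilson
coefficients $A_k(\alpha,q)$ and $C_k(\alpha,q)$ of \cite[Section~4]{KS}.

\section{Divisors and initial forms}\label{sec:div}

In this section $(U,V)$ is an arbitrary solution. We shall use two symmetries
of \eqref{eq:comp} and \eqref{eq:T}: the \emph{exchange}
$(x,U)\leftrightarrow(y,V)$, and the \emph{inversion}
$(x,y,q)\mapsto(1/x,1/y,1/q)$.

The letter $w=(i,j)$ ranges over $(1,-1)$ and the primitive integer vectors
with $i+j>0$. As usual $\prod_{l=j}^{i-1}=1/\prod_{l=i}^{j-1}$ if $i<j$. We
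begin with the $q$-analogue of the Ore--Sato theorem, see \cite{DL}, and recall
its proof.

\begin{lem}
There are rational functions $R(x,y)$ and $\psi_w(t)$, with $\psi_w=1$ for all
but finitely many $w$, such that
\begin{equation}\label{eq:OS}
U=\frac{R(qx,y)}{R(x,y)}\prod_w\prod_{l=0}^{i-1}\psi_w(q^lx^iy^j),\quad
V=\frac{R(x,qy)}{R(x,y)}\prod_w\prod_{l=0}^{j-1}\psi_w(q^lx^iy^j).
\end{equation}
\end{lem}

\begin{proof}
The two shifts $S,T$ act on the irreducible curves in $(\CC^\times)^2$. On each
orbit the divisors $\hat U,\hat V$ of $U,V$ satisfy $(T-1)\hat U=(S-1)\hat V$.
On a free orbit this gives $\hat U=(S-1)\hat R$ and $\hat V=(T-1)\hat R$. Any
other orbit consists of the curves $x^iy^j=t_0q^k$, $k\in\ZZ$. There $S=Y^i$
and $T=Y^j$ for a single shift $Y$, so $\hat U=\frac{Y^i-1}{Y-1}\hat\psi$ and
$\hat V=\frac{Y^j-1}{Y-1}\hat\psi$. What remains is a pair
$\theta_1x^\alpha y^\beta$, $\theta_2x^\beta y^\gamma$. It comes from monomials
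$\psi_{1,0},\psi_{0,1},\psi_{1,1}$.
\end{proof}

\begin{defn}
Let $E=\CC^\times/q^{\ZZ}$. The \emph{divisor} $D_w:E\to\ZZ$ is given by
$D_w(t)=\sum_k\ord_{tq^k}\psi_w$, and its degree is $d_w=\sum_{t\in E}D_w(t)$.
We abbreviate $N=D_{1,-1}$. A \emph{$d$-coset} is an orbit in $E$ of the $d$th
roots of unity, identified with its indicator function.
\end{defn}

The values of $D_w$ are local types in the sense of van Hoeij \cite{vH}. A
$d$-coset has $d$ elements, and $(A;q^d)_{im+jn}$ contributes to $D_w$ the
$d$-coset of the roots of $At^d=1$. If $D_w=0$, then $\psi_w$ is a monomial
times a quotient $\chi(qt)/\chi(t)$. Hence terms with the same divisors are
equivalent, and our task is to find the $D_w$.

\begin{lem}\label{lem:pos}
If $w\ne(1,\pm1)$, then $D_w\ge0$.
\end{lem}

\begin{proof}
By exchange we may assume $i>|j|$. Apply Proposition~\ref{prop:rhombus} over
$\CC(x,y)$ to
\[
\Lambda^{(k)}_{2m+1}=U(q^mx,q^{m+k}y),\quad
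\Lambda^{(k)}_{2m}=V(q^mx,q^{m+k-1}y),\quad c_k=c(q^ky/x).
\]
Put $P_h=\Lambda^{(0)}_1\cdots\Lambda^{(0)}_{2h}$. Then $P_1\cdots P_n$ is a
Hankel determinant of moments. So it is a polynomial in $U(x,q^ky)$,
$V(x,q^ky)$, and $c_k$, for $0\le k\le2n$.

Fix $t_0$, and let $\Gamma_l$ be the curve $x^iy^j=t_0q^l$. Choose $K$ so that
$U$, $V$, $R$, and $\psi_w(x^iy^j)$ have order zero on $\Gamma_l$ for
$|l|\ge K$. Take $l=-K-2n\max(j,0)$. All arguments of the polynomial above are
regular on $\Gamma_l$, so $P_1\cdots P_n$ is regular there.

By \eqref{eq:OS}, the order of $P_h$ on $\Gamma_l$ is $0$ if
$l+h(i+j)\le-K$, and is $D_w(t_0)$ if $l+h(i+j)\ge K$. The remaining $h$
contribute an amount bounded independently of $n$. Since
$l+n(i+j)=n(i-|j|)-K$, the number of $h\le n$ of the second kind tends to
infinity with $n$. Thus $D_w(t_0)\ge0$.
\end{proof}

\begin{lem}\label{lem:refl}
If $x,y\in E$ and $D_{1,1}(xy)<0$, then
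\[
\sum_w\operatorname{sgn}(i-j)\,D_w(x^iy^j)=0.
\]
\end{lem}

\begin{proof}
Let $D_{1,1}(z_0)<0$. There is a least $k$ such that $U$ or $V$ has a pole on
the curve $xy=z_1$, where $z_1=z_0q^k$. By \eqref{eq:T}, $U-V$ is regular on
this curve, so $U/V=1$ on it. Removing all factors $xy-qz_1$ from $R$ does not
change $R(qx,y)/R(x,qy)$. After doing so, put $R_1(x)=R(x,qz_1/x)$. Then
\[
\frac{R_1(qx)}{R_1(x)}\prod_w\prod_{l=j}^{i-1}\psi_w(q^lx^{i-j}z_1^j)=1.
\]
Now add the orders of the left side over a $q$-orbit of values of $x$.
\end{proof}

We next consider growth. For nonzero $\xi\in\mathbb R^2$, give $x$ and $y$ the
degrees $\xi_1$ and $\xi_2$. A rational function then has a degree $\deg_\xi$
and a top homogeneous part $\ini_\xi$. Both are defined through its numerator
and denominator. Let $M=\max(\deg_\xi U,\deg_\xi V)$, and let $U^*,V^*,e^*$ be
the parts of degree $M$, some of which may be zero. Then
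\begin{equation}\label{eq:Tstar}
\Delta_1U^*-\Delta_2V^*=e^*.
\end{equation}
We call $\xi$ \emph{balanced} if $\deg_\xi U=\deg_\xi V$, and \emph{flat} if
both degrees are zero.

If $e\neq0$ and $\xi_1\ne\xi_2$, then $\ini_\xi e$ is a multiple of
$(x/y)^\rho$, where $\rho$ depends only on the sign of $\xi_1-\xi_2$. By
\eqref{eq:ec}, the expansions of $e$ at $0$ and $\infty$ have no constant term,
so $\rho\ne0$.

Suppose that $\xi$ has irrational slope. By \eqref{eq:OS}, $\ini_\xi U$ and
$\ini_\xi V$ are multiples of $x^\alpha y^\beta$ and $x^\beta y^\gamma$, where
\[
(\alpha,\beta,\gamma)=\sum_wo_w\,(i^2,ij,j^2).
\]
Here $o_w$ is the degree of $\psi_w$ at $\infty$ if $w\cdot\xi>0$, and its
order at $0$ otherwise. These two values differ by $d_w$. By continuity, for
every $\xi$,
\begin{equation}\label{eq:width}
\begin{aligned}
\deg_\xi U+\deg_{-\xi}U&=\textstyle\sum_wi\,d_w\,|w\cdot\xi|,\\
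\deg_\xi V+\deg_{-\xi}V&=\textstyle\sum_wj\,d_w\,|w\cdot\xi|.
\end{aligned}
\end{equation}
For irrational slopes, \eqref{eq:Tstar} gives
\begin{equation}\label{eq:sector}
\begin{aligned}
\deg_\xi U>\deg_\xi V&\implies\alpha=0\ \text{ or }\ \alpha=-\beta=\rho,\\
\deg_\xi V>\deg_\xi U&\implies\gamma=0\ \text{ or }\ -\gamma=\beta=\rho.
\end{aligned}
\end{equation}

Now let $\xi\perp w$ and $t=x^iy^j$. Since $\ini_\xi R$ is a monomial times a
function of $t$, there is a rational function $\psi(t)$ with divisor $D_w$ such
that, up to constants and monomials,
\begin{equation}\label{eq:edge}
\ini_\xi U=\prod_{l=0}^{i-1}\psi(q^lt),\qquad
\ini_\xi V=\prod_{l=0}^{j-1}\psi(q^lt).
\end{equation}
We write $\alpha^\pm,\beta^\pm,\gamma^\pm$ for the exponents at
$\xi\pm\varepsilon w$, with $\varepsilon>0$ small. They describe the leading
terms of the initial forms as $t\to\infty$ and $t\to0$, respectively.

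\begin{lem}\label{lem:step}
Let $ij\ne0$, $w\ne(1,-1)$, $D_w\ne0$, and $\xi\perp w$. If $w=(1,1)$, assume
that $\xi$ is not balanced. Then $e\ne0$, and $w$ is $(1,r-1)$ or $(r-1,1)$ for
some $r\ge2$. Moreover $D_w$ is a $d$-coset with $d=|\rho|$, and
\begin{equation}\label{eq:step}
(\beta^+,\beta^-)=(rd,d)\quad\text{or}\quad(-d,-rd).
\end{equation}
\end{lem}

\begin{proof}
First suppose that $\xi$ is not balanced. By exchange let $V^*=0$. Then
\eqref{eq:Tstar} shows that $U^*$ is a combination of $(x/y)^\rho$ and a power
of $y$. By \eqref{eq:edge} its divisor is $iD_w\neq0$. So both monomials occur,
and $iD_w$ is a $d$-coset for some $d$. By Lemma~\ref{lem:pos}, $i=1$. The two
exponent vectors differ by $d(1,j)$, which gives $d=|\rho|$ and
\eqref{eq:step}.

Now let $\xi$ be balanced. By exchange assume $i>|j|$. Put $d=d_w$, which is
positive by Lemma~\ref{lem:pos}. The balance condition gives
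\[
(\alpha^\pm,\beta^\pm,\gamma^\pm)=-\omega(1,1,1)+\pi^\pm(i^2,ij,j^2),
\qquad\pi^+-\pi^-=d,
\]
with rational numbers $\omega,\pi^\pm$. The leading terms of $U^*/V^*$ are
multiples of $t^{\pi^\pm(i-j)}$. Inversion replaces $(\pi^+,\pi^-)$ by
$(-\pi^-,-\pi^+)$ and preserves the conclusion, so we may assume $\pi^+>0$.
Then $U^*$ dominates as $t\to\infty$. By \eqref{eq:sector}, $\omega$ is
$\pi^+i^2$ or $\pi^+i(i+j)/2$, and so $\omega>0$. If $\pi^-<0$, the same
argument at $t\to0$ would give $\omega<0$. Hence
\begin{equation}\label{eq:pi}
0\le\pi^-<\pi^+\le\frac{2\omega}{i(i+j)}.
\end{equation}

We use the following observation at both ends. Let $U_0,V_0$ be the leading
terms of $U^*,V^*$, and let $1+\sum\eta_kt^k$ be the expansion of $\psi$ divided
by its leading term. Suppose that $\epsilon>0$ is rational, and that $V_0/U_0$
and $e^*/U_0$ are multiples of integer powers of $t^\epsilon$. Let $k$ be the
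first exponent outside $\epsilon\ZZ$ with $\eta_k\ne0$. Relative to $U_0$, the
first possible terms outside $\epsilon\ZZ$ in $\Delta_1U^*$ and $\Delta_2V^*$
are $\eta_kt^k/(1-q^k)$ times
\begin{equation}\label{eq:first}
(1-q^{ik})(1-q^{-\alpha-ik})U_0\quad\text{and}\quad
(1-q^{jk})(1-q^{-\gamma-jk})V_0.
\end{equation}
If there is no such $k$, the normalized $\psi$ is a rational function of $t^l$
with $l\in\epsilon\ZZ$, and so $d\ge\epsilon$.

At $t\to\infty$ take $\epsilon=\pi^+(i-j)/2$. If $\alpha^+=0$, then $U_0$ has
negative total degree. A nonzero $e^*$ would dominate it, so $e^*=0$. Otherwise
$e^*/U_0$ is constant and $\alpha^+=i\epsilon$. In both cases the observation
applies. Since $U_0$ dominates, the first expression in \eqref{eq:first} must
vanish. This gives $k=-\alpha^+/i\in\epsilon\ZZ$, so there is no such $k$.
Therefore $\pi^+\ge d\ge\pi^+(i-j)/2$. Thus $i-j\le2$, and so $j>0$.

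If $\pi^->0$, then $V^*$ dominates as $t\to0$. By \eqref{eq:sector}, $\pi^-$ is
$\omega/j^2$ or $2\omega/(j(i+j))$, contrary to \eqref{eq:pi}. So $\pi^-=0$.
At $t\to0$ both $U_0$ and $V_0$ are multiples of $z^{-\omega}$, and they are
equal by \eqref{eq:Tstar}. Take $\epsilon=\omega/(i+j)$, so that $e^*/U_0$ is a
multiple of $t^{2\epsilon}$. The two expressions in \eqref{eq:first} differ by
\[
(q^{jk}-q^{ik})(1-q^{\omega-(i+j)k})U_0,
\]
which vanishes only for $k=\epsilon$. Again $d\ge\epsilon$.

Comparing with \eqref{eq:pi}, we get $w=(2,1)$, $d=\epsilon$, and $\omega=3d$.
So $D_w$ is nonnegative, has degree $d$, and is invariant under the $d$th roots
of unity. Hence it is a $d$-coset. Finally $(\beta^+,\beta^-)=(-d,-3d)$ and
$\rho=\alpha^+=d$.
\end{proof}

\begin{lem}\label{lem:pole}
Let $w=(1,1)$, and let $\xi=\pm(1,-1)$ be balanced with common degree
$\nu\ne0$. Then $(\beta^+,\beta^-)=(-L,L)$, where one of the following holds.
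\begin{enumerate}
\item[(a)] $L=|\nu|$, and $D_{1,1}=-2Z$ for an $L$-coset $Z$.
\item[(b)] $e\ne0$, $L=|\nu|/2=|\rho|$, and $D_{1,1}$ is the divisor of
$(A,C/A;q^L)_{m+n}/(C;q^{2L})^2_{m+n}$ for some $A,C$.
\end{enumerate}
In case \textup{(b)}, either $D_{1,1}=-2Z$ for an $L$-coset $Z$, or the set
where $D_{1,1}<0$ is a $2L$-coset.
\end{lem}

\begin{proof}
We have $U^*=x^kh(z)$ and $V^*=\kappa y^{-k}h(z)$, where $k=\pm\nu$ and $h$ has
divisor $D_{1,1}$. Also $e^*=\eta(x/y)^{k/2}$, where $\eta=0$ unless $k=2\rho$.
Put $g(z)=z^k-\kappa$ and $G(z)=z^{-k}g(z)g(z/q)h(z)$. Then \eqref{eq:Tstar}
becomes
\[
G(z)-G(z/q)=\eta\,(q^{-k}z^{k/2}-\kappa z^{-k/2}).
\]
If $\eta=0$, then $G$ is constant and (a) holds. Otherwise
$G=G_0+G_1(z^\rho+\kappa q^\rho z^{-\rho})$ with $G_1\ne0$. The two roots of
$G$ in the variable $z^\rho$ have product $\kappa q^\rho$, which gives (b). If
one of these roots lies in $\pm\sqrt\kappa\,q^{\rho\ZZ}$, so does the other,
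with the same sign. This proves the last statement.
\end{proof}

\begin{lem}\label{lem:diag}
Suppose that $N\ne0$. Then $e\ne0$, and $M=0$ for both $\xi=\pm(1,1)$. For
vectors of irrational slope close to these two rays, $|\beta|$ is $0$ or
$|\rho|$.
\end{lem}

\begin{proof}
Let $\xi=\pm(1,1)$. If $e=0$ or $M\ne0$, then $e^*=0$. By \eqref{eq:edge}, the
initial forms of $U$ and $V$ have divisors $N$ and $-N$. So they are distinct,
and neither is a monomial. If $\xi$ is not balanced, \eqref{eq:Tstar} makes one
of them a monomial. If $\xi$ is balanced, \eqref{eq:Tstar} and \eqref{eq:comp}
give
\[
\frac{(U^*-V^*)(x,y)}{(U^*-V^*)(x/q,y/q)}=\frac{U^*(x/q,y)}{U^*(x/q,y/q)}.
\]
The left side is constant by homogeneity, so $U^*$ is again a monomial. This
contradiction proves the first claim.

At a nearby vector, suppose that $U$ has the larger or equal degree. Since
$M=0$ on the ray, $\alpha+\beta=0$. If the degrees are equal, then also
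$\alpha=\beta$, so $\beta=0$. Otherwise use \eqref{eq:sector}. The case of $V$
is the same.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

We now show that every solution is equivalent to a term in the list.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are four cases, each understood to exclude the earlier ones.

\smallskip
\emph{Case 1: $N\ne0$ and $D_{1,1}\ge0$.} Add the two equations
\eqref{eq:width} for $\xi=(1,1)$. By Lemma~\ref{lem:diag},
$\sum_wd_w(i+j)^2\le0$. By Lemma~\ref{lem:pos}, every divisor other than $N$
vanishes. So the term is equivalent to a function of $m-n$.

\smallskip
\emph{Case 2: both $\pm(1,-1)$ are flat.} Now \eqref{eq:width} gives
$\sum_wd_w(i+j)|i-j|=0$, so $D_w=0$ for $w\ne(1,\pm1)$. If $N\ne0$, then
Lemma~\ref{lem:refl} forces $D_{1,1}\ge0$, which is Case~1. So the term is
equivalent to a function of $m+n$.

\smallskip
In the remaining cases we may assume, by exchange, that $(1,-1)$ is not flat.
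Turn $\xi$ clockwise from $(1,1)$ to $(-1,-1)$. The exponent $\beta$ changes
only at rays perpendicular to some $w$ with $ij\ne0$ and $D_w\neq0$, and there
it passes from $\beta^+$ to $\beta^-$. By Lemma~\ref{lem:step}, we meet first
vectors $(1,r-1)$ with $r\ge3$, then $(1,1)$, and then vectors $(r-1,1)$ with
$r\geq3$. Turning counterclockwise, we meet them in the reverse order, again
passing from $\beta^+$ to $\beta^-$. The initial values of $\beta$ on the two
turns differ by $\deg N$, and so do the final values.

Two changes of the form \eqref{eq:step} cannot be consecutive. Indeed, they
have the same $d=|\rho|$. The first ends at $d$ or at a value at most $-2d$,
while the second starts at $-d$ or at a value at least $2d$.

\smallskip
\emph{Case 3: $D_{1,1}\ge0$ and $N=0$.} By Lemma~\ref{lem:pole}, $(1,-1)$ is
not balanced. So every change on the clockwise turn has the form
\eqref{eq:step}, and there is at most one. Since $N=0$, the exponent $\beta$ is
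constant on the first quadrant and on the third.

Suppose that $\xi=\pm(0,1)$ has $\deg_\xi U=\pm\beta\ge0$. Then
$\deg_\xi V\le\deg_\xi U$, for otherwise \eqref{eq:sector} would give
$\deg_\xi V\le0$. So $U^*=y^\beta h(x)$, while $V^*$ and $e^*$ are multiples of
$x^\beta y^\beta$ and $x^{-\beta}y^\beta$. By \eqref{eq:Tstar},
\begin{equation}\label{eq:tri}
h=h_0+h_1x^\beta+h_2x^{-\beta},\qquad\text{with $h_2=0$ if $e=0$}.
\end{equation}
Thus $D_{1,0}$ is a sum of at most two $|\beta|$-cosets, and is zero if
$\beta=0$. The same holds for $D_{0,1}$. If $\beta$ never changes, one of the
two choices of $\xi$ is available, and we obtain the first term in
\eqref{eq:F4}.

Otherwise there is one change \eqref{eq:step}, at some $w=(i,j)$ with $i+j=r$.
For one choice of $\xi=\pm(0,1)$ we have $\deg_\xi U=rd$. So $D_{1,0}$ is a sum
of $rd$-cosets, and $\deg_\xi V\le rd$. Also $\deg_{-\xi}U=-d$, so
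$\deg_{-\xi}V\le d$ by \eqref{eq:sector}. The same applies after exchange.
Now \eqref{eq:width} gives
\[
d_{0,1}+j^2d\le(r+1)d,\qquad d_{1,0}+i^2d\le(r+1)d.
\]
Hence $(r-1)^2\le r+1$, so $r\le3$. For $w=(1,1)$, $(1,2)$, $(2,1)$ these
bounds give the other three terms in \eqref{eq:F4}.

\smallskip
\emph{Case 4: the set $Z$ where $D_{1,1}<0$ is not empty.} By
Lemma~\ref{lem:step}, both $\pm(1,-1)$ are balanced, say with degrees
$\nu_\pm$. Lemma~\ref{lem:pole} applies to $(1,-1)$, so $d_{1,1}=-2L$. It also
applies to $(-1,1)$, with the same $L$, unless $\nu_-=0$.

On the clockwise turn, the change $-L\to L$ has at most one change before it
and one after it. If present, these are
\[
-d\to-rd\ \text{ at }(1,r-1),\qquad rd\to d\ \text{ at }(r-1,1),
\]
where $d=|\rho|$, $L=rd$, and $r\ge3$.

Suppose that only the first is present. The turn ends with $\beta=rd$, so $N=0$
by Lemma~\ref{lem:diag}. The counterclockwise turn then also ends with $rd$.
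But its last change has the form \eqref{eq:step}, which is impossible. If only
the second is present, the same argument applies to the initial value $-rd$.
So neither or both are present.

Put $D=D_{r-1,1}$ and $D'=D_{1,r-1}$ if both are present, and $D=D'=0$
otherwise. Lemma~\ref{lem:refl} reads
\begin{equation}\label{eq:refl}
D_{1,0}(x)-D_{0,1}(y)+N(x/y)+D(x^{r-1}y)-D'(xy^{r-1})=0,\qquad xy\in Z.
\end{equation}
Let $\zeta$ be a root of unity which preserves $Z$, $D$, and $D'$. Take the
alternating sum of \eqref{eq:refl} over
\begin{equation}\label{eq:four}
(x,y),\quad(\zeta x,y),\quad(\zeta x,\zeta y),\quad(x,\zeta y).
\end{equation}
We get $2N(t)=N(\zeta t)+N(t/\zeta)$ for all $t\in E$. A periodic arithmetic
progression is constant, so $N$ is invariant under $\zeta$. By
\eqref{eq:refl}, so are $D_{1,0}$ and $D_{0,1}$. We shall also use that
squaring is a four-to-one map of $E$ onto itself.

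\smallskip
\emph{Case 4a: neither is present.} By Lemma~\ref{lem:pole}, $Z$ is an
$L$-coset or a $2L$-coset. So $N$, $D_{1,0}$, $D_{0,1}$ are integer
combinations of $|Z|$-cosets. By \eqref{eq:width} for $\xi=(1,-1)$,
\begin{equation}\label{eq:8L}
d_{1,0}+d_{0,1}=2(\nu_++\nu_-),\qquad|\nu_\pm|\le2L.
\end{equation}
If $N=0$, then $D_{0,1}(y)=D_{1,0}(z/y)$ for $z\in Z$, and $d_{1,0}\le4L$.
Take $p=q^L$. When $|Z|=L$ we obtain \eqref{eq:F1} or a function of $m+n$. When
$|Z|=2L$ we obtain \eqref{eq:F2} with $r=2$.

Let $N\ne0$, with positive and negative parts $N^+$ and $N^-$. For $z\in Z$,
\eqref{eq:refl} and Lemma~\ref{lem:pos} give
\begin{equation}\label{eq:ineq}
D_{1,0}(x)\ge N^-(x^2/z),\qquad D_{0,1}(y)\ge N^+(z/y^2).
\end{equation}
So $d_{1,0}+d_{0,1}\ge4(\deg N^++\deg N^-)$.

If $\nu_-\ne0$, both turns start at $-L$, so $\deg N=0$. Then \eqref{eq:8L}
forces $|Z|=L$, and $N^+$, $N^-$ are single $L$-cosets. If $\nu_-=0$, then
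\eqref{eq:8L} forces $|Z|=L$, one of $N^\pm$ is an $L$-coset, and the other is
zero. In both cases equality holds in \eqref{eq:ineq}. These are the divisors
of \eqref{eq:F3} with $p=q^L$, where one $s_i$ is zero in the second case.

\smallskip
\emph{Case 4b: both are present.} By Lemma~\ref{lem:step}, $|\rho|=d<L$ on both
sides of the diagonal. So Lemma~\ref{lem:pole}(b) does not occur. Hence $Z$ is
an $rd$-coset, $D_{1,1}=-2Z$, and $|\nu_\pm|\le rd$.

The counterclockwise turn has two changes \eqref{eq:step}, separated by an
increase of $2rd$. The only such sequence is $-d,-rd,rd,d$. So $\deg N=0$, and
\eqref{eq:width} for $\xi=(1,-1)$ gives
\[
d_{1,0}=d_{0,1}=\nu_++\nu_--r(r-2)d\le r(4-r)d.
\]
Therefore $r$ is $3$ or $4$.

Suppose that $N\ne0$. Since $\deg N=0$, it is negative on some $d$-coset $Y$.
If $r=4$, then $D_{1,0}=0$. For fixed $t\in Y$, \eqref{eq:refl} gives
$D(tz^2)>0$ for all $z\in Z$. These are $2d$ points, but $D$ is a $d$-coset.

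If $r=3$, fix $z\in Z$. There are $4d$ points $x$ with $x^2/z\in Y$, and
$D_{1,0}(x)+D(xz)>0$ at each. So $D_{1,0}>0$ at $3d$ or more of them. The three
$d$-cosets in $Z$ give disjoint sets of points, so $d_{1,0}\ge9d$. This is also
a contradiction. Thus $N=0$.

The function $Q(t)=D(t)-D'(z^r/t)$ does not depend on $z\in Z$, and
\eqref{eq:refl} becomes
\[
D_{1,0}(x)-D_{0,1}(y)+Q(x^{r-1}y)=0,\qquad xy\in Z.
\]
For $r=4$ this gives $Q=0$. For $r=3$, use \eqref{eq:four} with $\zeta$ of
order $3d$. Since $Q$ is invariant under $\zeta^3$, we get
$2Q(t)=Q(\zeta t)+Q(t/\zeta)$. So $Q$ is constant on $3d$-cosets. It has degree
zero and is positive at no more than $d$ points, so again $Q=0$.

Hence $D'(t)=D(z^r/t)$ and $D_{0,1}(y)=D_{1,0}(z/y)$ for every $z\in Z$. In
particular $D_{1,0}$ is a sum of at most $4-r$ cosets of size $rd$. These are
the divisors of \eqref{eq:F2} with $p=q^d$.
\end{proof}

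\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Here $e=0$. So $N=0$ by Lemma~\ref{lem:diag}, and no change \eqref{eq:step}
occurs by Lemma~\ref{lem:step}. Case~2 gives a function of $m+n$. In Case~3,
\eqref{eq:tri} gives $(s_1;p)_m(s_2;p)_n$. In Case~4a only
Lemma~\ref{lem:pole}(a) is possible. So $|Z|=L$ and $|\nu_\pm|\le L$, which
gives $d_{1,0}\le2L$ and $\ell\le2$.
\end{proof}

\section{Open problems}\label{sec:open}

Remark~\ref{rem:R} shows that one equivalence class can contain many solutions.

\begin{problem}
Describe all solutions in each class of Theorem~\ref{thm:main}. Which of them
are Darboux transforms of the solutions in Section~\ref{sec:explicit}?
\end{problem}

\begin{problem}
Classify the concurrences whose coefficients are rational in $u$ and $n$, as
they are for the classical Lommel polynomials.
\end{problem}

Put $v_k=b_k-c_k+a_{k+1}$. Proposition~\ref{prop:rhombus} gives $f_1=a_1v_1$ and
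\[
f_2=a_1^2a_2\bigl((b_1-c_1)v_2^2+a_3v_1v_3+(c_2-c_1)v_1v_2\bigr).
\]

\begin{problem}
Is every $f_n$ a polynomial with nonnegative coefficients in $a_k$, $b_k-c_k$,
and $c_{k+1}-c_k$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{DL} H. Du and Z. Li, The Ore--Sato theorem and shift exponents in the
$q$-difference case, \emph{J. Syst. Sci. Complex.} 32 (2019), 271--286.

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series},
2nd ed., Cambridge University Press, 2004.

\bibitem{vH} M. van Hoeij, Finite singularities and hypergeometric solutions of
linear recurrence equations, \emph{J. Pure Appl. Algebra} 139 (1999), 109--131.

\bibitem{IM} M. E. H. Ismail and D. R. Masson, Generalized orthogonality and
continued fractions, \emph{J. Approx. Theory} 83 (1995), 1--40.

\bibitem{Ka} S. Kamioka, Laurent biorthogonal polynomials, $q$-Narayana
polynomials and domino tilings of the Aztec diamonds, arXiv:1309.0268.

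\bibitem{KS2} J. S. Kim and D. Stanton, Combinatorics of orthogonal polynomials
of type $R_I$, arXiv:2009.14475.

\bibitem{KS} J. S. Kim and D. Stanton, Three families of $q$-Lommel
polynomials, \emph{S\'em. Lothar. Combin.} 87B (2023), Article 8. Statement
numbers refer to the May 2021 version, arXiv:2105.10096.

\bibitem{KMT} K. Kobayashi, K. Maeda, and S. Tsujimoto, An isospectral
transformation between Hessenberg matrix and Hessenberg-bidiagonal matrix
pencil without using subtraction, arXiv:2212.11577.

\bibitem{Ru} H. Rutishauser, Der Quotienten-Differenzen-Algorithmus,
\emph{Z. Angew. Math. Phys.} 5 (1954), 233--251.

\bibitem{SZ1} V. Spiridonov and A. Zhedanov, Discrete Darboux transformations,
the discrete-time Toda lattice, and the Askey--Wilson polynomials,
\emph{Methods Appl. Anal.} 2 (1995), 369--398.

\bibitem{SZ2} V. Spiridonov and A. Zhedanov, Discrete-time Volterra chain and
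classical orthogonal polynomials, \emph{J. Phys. A} 30 (1997), 8727--8737.

\end{thebibliography}

\end{document}
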